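\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,amsfonts}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{clm}[theorem]{Claim}{\bfseries}{\itshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rm}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Approximate Counting of Matchings in $(k,r)$-Hypergraphs up to the Hardness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{\ }
\authorrunning{\ }
\institute{}
\maketitle

\begin{abstract}
We show that one algorithm, the Glauber dynamics, yields a fully polynomial randomized approximation scheme (FPRAS) for counting matchings in $k$-uniform hypergraphs of maximum degree $r$, for every $k\ge3$, every $r$ and every activity at which the problem is not NP-hard. In the same range the logarithm of the count has a deterministic linear time approximation scheme. Outside this range the count is NP-hard to approximate even within an exponential factor. The boundary is described by a single concentration inequality. We verify it for $(k,r)=(3,5)$ and refute it for $(k,r)=(5,3)$, which completes the classification of the unweighted problem for 5-uniform hypergraphs.
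\end{abstract}

\section{Introduction}\label{intro}

Dudek, Karpinski, Ruci\'nski and Szyma\'nska \cite{DKRS} found an FPTAS for the number of matchings in 3-uniform hypergraphs of maximum degree three. They asked for which edge sizes $k$ and degrees $r$ there is an FPTAS, or at least an FPRAS. The correlation decay method was later pushed to its limit, the uniqueness threshold of the regular hypertree \cite{LL,SYZ}. The known hardness results, however, begin only at about twice that threshold. Song, Yin and Zhao \cite{SYZ} showed that the usual gadgets cannot bridge this gap.

In this paper we prove that the algorithmic range and the hard range meet. For all fixed parameters, either the Glauber dynamics mixes in polynomial time on every instance, or approximate counting is NP-hard under randomized reductions. No critical or intermediate case is left over. Instead of the infinite hypertree, our criterion refers to the joint distribution of certain vertices of degree one, called terminals, in finite hypergraphs.

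The result has two limitations. The scheme for the count itself is randomized, and only the scheme for its logarithm is deterministic. Also, the criterion is not a closed formula. For the unweighted problem we find the largest tractable degree when $k=5$, but only bound it when $k=3,4$.

Section~\ref{prelim} fixes the notation and reviews earlier work. The theorems are stated and proved in Sec.~\ref{main-thm}, and Sec.~\ref{disc} lists the questions that remain.

\section{Preliminaries}\label{prelim}

A \emph{$(k,r)$-graph} is a hypergraph $H=(V,E)$ whose edges are distinct $k$-sets and whose degrees are at most $r$. We write $n=|V|$. A \emph{matching} is a set of pairwise disjoint edges. For an \emph{activity} $\lambda>0$ let
$$Z(H,\lambda)=\sum_M\lambda^{|M|},$$
summed over all matchings, and let $\#M(k,r)$ be the problem of computing $Z(H,1)$ for $(k,r)$-graphs. An FPTAS approximates $Z$ with relative error $\eps$ in time polynomial in $n$ and $1/\eps$. An FPRAS is a randomized algorithm that does so with probability at least $3/4$.

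The \emph{Glauber dynamics} for the distribution $\mu(M)\propto\lambda^{|M|}$ repeatedly picks a uniformly random edge $e$ and resamples $M$ from $\mu$ conditionally on $M\setminus\{e\}$. The rooted \emph{ball} $B_R(v)$ consists of $v$ and the edges containing a vertex at distance less than $R$ from $v$.

For $k\ge3$ and $r\ge2$, the uniqueness threshold of the regular hypertree is
$$\lambda_c(k,r)=\frac{(k-1)^{k-1}}{(r-1)(k-2)^k}.$$
For $r=2$ we are counting independent sets in graphs of maximum degree $k$. Here there is an FPTAS below $\lambda_c$ (Weitz \cite{wei}), an FPRAS at $\lambda_c$ (Chen, Chen, Yin and Zhang \cite{CCYZ}), and hardness above $\lambda_c$ (Sly \cite{sly}, Sly and Sun \cite{ss}). For larger $r$, Liu and Lu \cite{LL} extended the FPTAS of \cite{DKRS} to $\#M(3,4)$. The closest work to ours is that of Song, Yin and Zhao \cite{SYZ}, who proved that
\begin{enumerate}
\item[(i)] there is an FPTAS for $\lambda<\lambda_c(k,r)$, and a PTAS for $\log Z$ at $\lambda=\lambda_c(k,r)$;
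\item[(ii)] if repeated edges are allowed and $\lambda>\lambda_c(k,2)/\lfloor r/2\rfloor$, then there is no FPRAS unless NP=RP.
\end{enumerate}
For $\lambda=1$ these results leave open the pairs $(3,5),\dots,(3,9)$, $(4,3)$ and $(5,3)$, and more pairs when the edges must be distinct. Non-uniqueness on the hypertree need not cause hardness. For instance, the eigenvalue criterion of \cite{CCCYZ} gives rapid mixing for $\lambda<1/(k-1)$ on linear hypergraphs of any degree.

We use standard facts about entropy. For $F\ge0$ put $\Ent F=\E[F\log F]-\E F\log\E F$, and let $\Ent(F\mid Y)$ be the same quantity under the conditional distribution given $Y$. Then
\begin{equation}\label{chain}
\Ent F=\E\,\Ent(F\mid Y)+\Ent\E[F\mid Y],\qquad
\Var\sqrt F\le\Ent F\le\frac{\Var F}{\E F}.
\end{equation}
If $F=\rho/\mu$ for a distribution $\rho$, then $\Ent F$ is the relative entropy $D(\rho\|\mu)$. The Gibbs variational principle states that $\log\E_\mu e^{f}=\max_\rho\{\E_\rho f-D(\rho\|\mu)\}$.

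\section{Main Results and the Proofs}\label{main-thm}

Our main result is the following dichotomy.

\begin{theorem}\label{main}
Fix $k\ge3$, $r\ge2$ and a rational $\lambda>0$. Then {\rm(A)} or {\rm(B)} holds.
\begin{enumerate}
\item[{\rm(A)}] The Glauber dynamics mixes in polynomial time on all $(k,r)$-graphs, and there is an FPRAS for $Z(H,\lambda)$. Moreover, for every $\eps>0$ there are $R$ and a rational-valued function $\varphi$ on isomorphism types of balls such that every $(k,r)$-graph satisfies
\begin{equation}\label{local}
\Big|\log Z(H,\lambda)-\sum_{v\in V}\varphi(B_R(v))\Big|\le\eps n.
\end{equation}
In particular, $\log Z$ can be computed within $\eps n$ in deterministic linear time.
\item[{\rm(B)}] There is $c>0$ such that, unless NP=RP, no randomized polynomial time algorithm approximates $Z(H,\lambda)$ within a factor of $e^{cn}$ on $(k,r)$-graphs.
\end{enumerate}
The same dichotomy holds for the class in which repeated edges are allowed.
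\end{theorem}

\begin{theorem}\label{explicit}
{\rm(a)} In both classes, {\rm(A)} holds for all $\lambda\le\lambda_c(k,r)$. In particular, there is an FPRAS for $\#M(3,5)$.

{\rm(b)} Alternative {\rm(B)} holds for $\#M(5,3)$, even without repeated edges.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\mathrm{NP}\ne\mathrm{RP}$ and allow repeated edges. For every $k\ge3$ there is $W_k\in[\lambda_c(k,2),2\lambda_c(k,2)]$ such that {\rm(A)} holds whenever $r\lambda\le W_k$, while {\rm(B)} holds whenever $r\lambda\ge W_k+\delta$ and $r$ is large enough in terms of $k$ and $\delta>0$.
\end{corollary}

Thus the factor of two between (i) and (ii) is replaced by a sharp threshold at $\lambda=(W_k+o(1))/r$.

\subsection{Proof of Theorem \ref{main} -- Outline and Terminals}

From now on constants may depend on $k,r,\lambda$, and the arguments apply to both classes. Define $x>0$ and $w>1$ by
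$$x=\lambda w^{-(k-1)},\qquad w=1+(r-1)x.$$
We shall give vertices weights $w_v\ge1$. A matching $M$ then has weight $\lambda^{|M|}\prod w_v$, where the product is over the vertices \emph{not} covered by $M$. The total weight $Z$ and the distribution $\mu$ are defined accordingly.

\begin{definition}
A \emph{gadget} $\Gamma$ is a $(k,r)$-graph with a set $T$ of vertices of degree at most one, called \emph{terminals}. Terminals have weight $w$ and other vertices have weight $1$. For $t\in T$ let $\sigma_t$ be the indicator that $t$ is covered. Let $\chi\in(0,\infty]$ be the least number such that, for all gadgets and all $g\in\mathbb R^T$,
\begin{equation}\label{chi}
\log\E\, e^{\langle g,\sigma-\E\sigma\rangle}\le\chi\|g\|_2^2.
\end{equation}
\end{definition}

Theorem~\ref{main} and Thm.~\ref{explicit}(a) follow at once from three lemmas. (Note that $\lambda_c(3,5)=1$.)

\begin{lemma}\label{easy}
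If $\chi<\infty$, then {\rm(A)} holds.
\end{lemma}

\begin{lemma}\label{unique}
If $\lambda\le\lambda_c(k,r)$, then $\chi<\infty$.
\end{lemma}

\begin{lemma}\label{hard}
If $\chi=\infty$, then {\rm(B)} holds.
\end{lemma}

For Lem.~\ref{easy} we observe the vertices one by one, but only partially, so that an observed vertex becomes a terminal. The $j$th observation then costs a factor of $1+O(1/j)$ in entropy. This is an instance of the local-to-global method of \cite{ALO,CLV,CE}. Polynomial losses of this kind also appear in the analysis of the critical hard-core model in \cite{CCYZ}.

For Lem.~\ref{hard} we weakly couple many copies of a gadget that violates (\ref{chi}) with a large constant. This produces two coexisting phases, which we use to encode MAX-CUT, following the idea of \cite{sly,ss}.

\begin{proof}[of Cor.~\ref{cor}]
Since $\mathrm{NP}\ne\mathrm{RP}$, exactly one of (A) and (B) holds for each pair $(r,\lambda)$. Let $W_k$ be the infimum of $r\lambda$ over the pairs satisfying (B). The bounds on $W_k$ follow from Thm.~\ref{explicit}(a) and (ii). As $|\log Z(H,\lambda)-\log Z(H,\lambda')|\le n|\log(\lambda/\lambda')|$, property (B) survives small changes of $\lambda$. So the infimum is not attained, which proves the first assertion.

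Now fix a pair satisfying (B) with $r_0\lambda_0<W_k+\delta$, and let $r\lambda\ge W_k+\delta$. Repeating every edge $j=\lfloor\lambda_0/\lambda\rfloor$ times turns an instance with parameters $(r_0,j\lambda)$ into one with parameters $(r,\lambda)$. This gives (B) for all $\lambda$ below some $\lambda_1>0$. For $\lambda\ge\lambda_1$ and large $r$, use (ii). \qed
\end{proof}

\subsection{Proof of Lemma \ref{easy}}

Let $X_v$ be the \emph{state} of $v$, that is, the edge of $M$ covering $v$, or $\emptyset$ if there is none. In every gadget $\mathbb P(X_v=e)\le\lambda\,\mathbb P(X_v=\emptyset)$, so $\mathbb P(X_v=\emptyset)\ge1/(1+r\lambda)$. Applying this to the vertices of an edge in turn gives the following.

\begin{fact}\label{kappa}
In every gadget, each possible state of each vertex has probability at least $\kappa:=\lambda\big(w(1+r\lambda)\big)^{-k}$.
\end{fact}

Put $\cE(F)=\sum_{e\in E}\E\,\Ent(F\mid M\setminus\{e\})$.

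\begin{clm}\label{entropy}
There is a constant $K$ such that, for every gadget on $n$ vertices, every $F\ge0$ with $\E F=1$ and every integer $0\le j<n$,
$$\Ent F\le Kj+\Big(\frac{3n}{j+1}\Big)^K\cE(F).$$
\end{clm}

\begin{proof}
We may assume that isolated vertices are terminals. Define an \emph{observation} $Y_v$ of each vertex as follows. If $v$ is a terminal, $Y_v$ is constant. Otherwise choose a \emph{label} $e_v$ uniformly among the edges at $v$. Put $Y_v=(e_v,*)$ if $X_v=\emptyset$, and also with probability $1/w$ if $X_v=e_v$. In all other cases put $Y_v=(e_v,X_v)$ and say that the edge $X_v$ is \emph{revealed}. All these random choices are independent.

Let $S\subseteq V$ and condition on $Y_S=(Y_v)_{v\in S}$. The likelihood of $(e_v,*)$ is proportional to $w\mathbf 1[X_v=\emptyset]+\mathbf 1[X_v=e_v]$. Hence $M$ consists of the revealed edges and a random matching of a new gadget. This gadget is obtained by deleting the vertices of the revealed edges and, at each remaining starred vertex $v$, deleting all edges other than $e_v$ and declaring $v$ a terminal. Every remaining vertex of $S$ is a terminal of the new gadget.

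Write $F_{S,v}=\E[F\mid Y_S,X_v]$ and
$$U(S)=\E\,\Ent(F\mid Y_S),\qquad C(S,v)=\E\,\Ent(F_{S,v}\mid Y_S).$$
By (\ref{chi}) and the Gibbs principle, $\|\E_\rho\sigma-\E_\mu\sigma\|_2^2\le4\chi D(\rho\|\mu)$ for every distribution $\rho$ on the matchings of a gadget. The relative entropy of a Bernoulli$(q)$ law with respect to a Bernoulli$(p)$ law is at most $(q-p)^2/(p(1-p))$. Apply these bounds and Fact~\ref{kappa} in the new gadget, with $\rho\propto F\mu$. Vertices whose state is determined contribute zero, so
\begin{equation}\label{bessel}
\sum_{v\in S}C(S,v)\le4\chi\kappa^{-2}\,U(S).
\end{equation}

Next, let $v\notin S$ and $S'=S\cup\{v\}$. As $Y_v$ is a function of $X_v$ and fresh randomness, $F_{S',v}=F_{S,v}$. By (\ref{chain}), Jensen's inequality and the bound $F_{S,v}\le\E[F\mid Y_S]/\kappa$,
\begin{equation}\label{step}
U(S)-U(S')\le C(S,v)\le\log(1/\kappa).
\end{equation}
We claim that also
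\begin{equation}\label{keep}
C(S,v)\le4rw\kappa^{-4}\,C(S',v).
\end{equation}
This is clear if $v$ is a terminal. Otherwise fix $Y_S$, view $F_{S,v}$ as a function $f$ of $X_v$, and assume that $X_v$ is not determined. Let $\Sigma=\sum_e(\sqrt{f(e)}-\sqrt{f(\emptyset)})^2$, summed over the edges still possible at $v$. Since $\max f\le\E f/\kappa$, the upper bound in (\ref{chain}) gives $\Ent f\le4\Sigma/\kappa$. On the other hand, for each such $e$ the event $Y_v=(e,*)$ has probability at least $\kappa/r$. Given this event, the states $\emptyset$ and $e$ have probabilities at least $\kappa$ and $\kappa/w$. The lower bound in (\ref{chain}) gives $\E\,\Ent(f\mid Y_v)\ge\kappa^3\Sigma/(rw)$, and (\ref{keep}) follows.

Let $U_j$ be the average of $U(S)$ over all $j$-sets. If $S$ and $v\notin S$ are uniformly random, then $v$ is uniform in $S'$. So (\ref{bessel})--(\ref{keep}) give, for a constant $K$,
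$$U_j\le U_{j+1}+K,\qquad U_j\le\Big(1+\frac K{j+1}\Big)U_{j+1}.$$
Hence $\Ent F=U_0\le Kj+(3n/(j+1))^KU_n$.

Given $Y_V$, the remaining edges are pairwise disjoint and are chosen independently. Entropy tensorizes for product measures, and by (\ref{chain}) additional conditioning lowers the expected entropy. Therefore
$U_n\le\sum_e\E\,\Ent(F\mid Y_V,M\setminus\{e\})\le\cE(F)$. \qed
\end{proof}

By convexity and (\ref{chain}), one step of the Glauber dynamics lowers the entropy of a density $F$ by at least $\cE(F)/|E|$. The initial entropy is $O(n)$. So Claim~\ref{entropy} with $j=0$ and Pinsker's inequality give mixing time $O(n^{K+1}\log n)$. An FPRAS follows in the usual way \cite{JVV}: delete the edges one at a time and estimate each ratio $\mathbb P(e\notin M)\ge1/(1+\lambda)$ by sampling. It remains to prove (\ref{local}).

\begin{clm}\label{estimate}
For every $\eta>0$ there are $R$ and a rule which assigns to each terminal $t$ a number $\hat p_t\in[0,\lambda/(1+\lambda)]$, depending only on $B_R(t)$ and the terminals in it, such that every gadget satisfies $\sum_{t\in T}(\hat p_t-\E\sigma_t)^2\le\eta n$.
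\end{clm}

\begin{proof}
Start from the empty matching and update each edge at the rings of its own Poisson clock of rate one. The density $F_s$ at time $s$ satisfies $\Ent F_0=O(n)$ and $\frac{d}{ds}\Ent F_s\le-\cE(F_s)$. So $\cE(F_s)=O(n/\tau)$ for some $s\le\tau$. Claim~\ref{entropy} with $j=\lfloor\delta n\rfloor$ gives
$$\Ent F_\tau\le\Ent F_s\le K\delta n+(3/\delta)^K O(n/\tau).$$
Choosing first $\delta$ and then $\tau$, we make this an arbitrarily small multiple of $n$. The squared distance between $\E\sigma$ and the mean of $\sigma$ at time $\tau$ is at most $4\chi\Ent F_\tau$.

Now run the dynamics on $B_R(t)$ alone, with the same randomness. This can change $\sigma_t$ at time $\tau$ only if the clocks ring in order along a chain of $R$ consecutively intersecting edges ending at $t$. That has probability at most $(kr\tau)^R/R!$, which tends to $0$ as $R\to\infty$. For large $R$, take $\hat p_t$ to be the probability that $t$ is covered at time $\tau$ in the restricted process. \qed
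\end{proof}

Let $H$ be a $(k,r)$-graph. We may ignore isolated vertices. Choose a uniformly random order $v_1,\dots,v_n$ of the vertices and independent uniform labels $e_v\ni v$. Let $\Gamma_j$ be the gadget in which $v_1,\dots,v_j$ are terminals and all edges at $v_i$ other than $e_{v_i}$ are deleted, for each $i\le j$. Then
\begin{equation}\label{tele}
\log Z(H,\lambda)=\log Z(\Gamma_n)-\sum_{j=1}^n\log\frac{w+\rho_{j,e_{v_j}}}{1+\sum_{e\ni v_j}\rho_{j,e}},
\end{equation}
where $\rho_{j,e}\in[0,\lambda]$ is the ratio $\mathbb P(X_{v_j}=e)/\mathbb P(X_{v_j}=\emptyset)$ in $\Gamma_{j-1}$.

We have $\rho_{j,e}=wp/(1-p)$, where $p$ is the probability that $v_j$ is covered in the version of $\Gamma_j$ with $e_{v_j}=e$. Replace each such $p$ by its estimate $\hat p$ from Claim~\ref{estimate}. Given the labels and the set $\{v_1,\dots,v_j\}$, the gadget $\Gamma_j$ is fixed and $v_j$ is a uniformly random terminal. Thus $\E|\hat p-p|\le\sqrt{\eta n/j}$ for the actual label. Each possible label has probability at least $1/r$, so the expected error in (\ref{tele}) is
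$$\sum_{j=1}^nO\big(\sqrt{\eta n/j}\big)=O(\sqrt\eta\,n).$$
The estimated term of a vertex depends only on the structure, the labels and the relative order within a bounded distance of that vertex. Also, $\log Z(\Gamma_n)$ is a sum of such local terms, because the edges of $\Gamma_n$ are disjoint. Taking expectations and rounding gives (\ref{local}). \qed

\subsection{Proof of Lemma \ref{unique}}

We use the recursion of \cite{wei,SYZ} and the potential of Li, Lu and Yin \cite{LLY}. Since we only measure the influence of terminals, strict contraction is not needed.

Let the terminals have arbitrary weights $w_t\ge\sqrt w$. Put $y(\Gamma,v)=Z(\Gamma)/Z(\Gamma-v)-1$ and $d=k-1$. For $e=\{v,v_1,\dots,v_d\}$ let $y_{e,i}=y(\Gamma-\{v,v_1,\dots,v_{i-1}\},v_i)$. Then
\begin{equation}\label{rec}
y(\Gamma,v)=w_v-1+\sum_{e\ni v}\rho_e,\qquad \rho_e=\lambda\prod_{i=1}^d\frac1{1+y_{e,i}}.
\end{equation}
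Suppose that $v$ is an isolated terminal or a non-terminal of degree at most $r-1$. This is so for every vertex on the right side of (\ref{rec}). We prove by induction on the number of vertices that $y=y(\Gamma,v)$ satisfies
\begin{equation}\label{infl}
\sum_{t\in T}\Big|\frac{\partial\log(1+y)}{\partial\log w_t}\Big|\le C\sqrt{\frac y{1+y}},\qquad C=(1-w^{-1/2})^{-1/2}.
\end{equation}
For an isolated terminal $1+y=w_v$, and (\ref{infl}) holds by the choice of $C$.

Otherwise put $\pi_{e,i}=y_{e,i}/(1+y_{e,i})$, $S_e=\sum_i\sqrt{\pi_{e,i}}$ and $a_e=(r-1)\rho_e$. If $\pi$ is the mean of $\pi_{e,1},\dots,\pi_{e,d}$, then $a_e\le(r-1)\lambda(1-\pi)^d$ and $S_e^2\le d^2\pi$. The function $(1-\pi)^d(d^2\pi-1)$ is largest at $\pi=1/d$, so
$$a_e(S_e^2-1)\le(r-1)\lambda\,(d-1)^{d+1}/d^d\le1.$$
That is, $a_eS_e\le\sqrt{a_e(1+a_e)}$. Padded with zeros to $r-1$ terms, the numbers $a_e$ have mean $y$. Concavity of $\sqrt{a(1+a)}$ gives $\sum_e\rho_eS_e\le\sqrt{y(1+y)}$. By induction the left side of (\ref{infl}) is at most $C\sum_e\rho_eS_e/(1+y)$, which completes the step.

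A terminal $t$ lying in an edge $e$ has $\E\sigma_t=\rho_e/(w_t+\rho_e)$, and $\operatorname{Cov}(\sigma_t,\sigma_{t'})=-\partial\E\sigma_t/\partial\log w_{t'}$. So the covariance matrix of $\sigma$ has absolute row sums at most $1+dC$. Tilting by $e^{\langle g,\sigma\rangle}$ amounts to taking $w_t=we^{-g_t}$. By Taylor's theorem, (\ref{chi}) holds with constant $(1+dC)/2$ whenever $\|g\|_\infty\le\frac12\log w$. Any larger coordinate $g_t$ adds at most $|g_t|\le2g_t^2/\log w$ to the left side of (\ref{chi}). Hence $\chi<\infty$. \qed

\subsection{Proof of Lemma \ref{hard}}

By Lem.~\ref{unique} we have $\lambda>\lambda_c(k,r)$. We first use this to simulate vertex weights and weak interactions. Simulating fields by trees is a familiar device, see e.g.\ \cite{GSV2}.

Consider a $(k,r)$-hypertree whose root has degree one. Its \emph{ratio} is the probability that the root is covered divided by the probability that it is not.

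\begin{clm}\label{trees}
These ratios are dense in an open interval $I$ containing $x$.
\end{clm}

\begin{proof}
Let $f(s)=\lambda(1+(r-1)s)^{-(k-1)}$. By (\ref{rec}), the complete hypertree of depth $L$ has ratio $f^L(0)$. The map $f$ is decreasing and fixes $x$, and $\lambda>\lambda_c$ is equivalent to $|f'(x)|>1$. Hence the even iterates of $0$ increase to some $x^-<x$, and the odd ones decrease to some $x^+>x$.

Pass from depth $L$ to depth $L-1$ by deleting the deepest edges one at a time. One deletion changes the logarithm of the ratio at the parent edge by at most $\log(1+\lambda)$. By (\ref{rec}), each further level multiplies this change by at most $\lambda/(1+\lambda)$. So the ratio at the root crosses $I=(x^-,x^+)$ in steps which tend to $0$ as $L\to\infty$. \qed
\end{proof}

Call a weighted $(k,r)$-graph \emph{admissible} if for each $v$ we have $w_v\in1+jI$ for some integer $0\le j\le r-\deg v$. Attaching a hypertree at $v$ has the same effect as adding its ratio to $w_v$, up to a constant factor in $Z$. So any fixed finite set of admissible weights can be simulated by hypertrees of bounded size, with an error in $\log Z$ that is an arbitrarily small multiple of $n$. It therefore suffices to prove (B) for admissible hypergraphs with a fixed finite set of weights.

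In admissible hypergraphs we continue to use the word terminal for vertices of weight $w$ and degree at most one. Put $u=w-x=1+(r-2)x$. This weight is admissible at vertices of degree at most two.

\begin{clm}\label{links}
There is $h_0>0$ such that, for every $|h|\le h_0$, the following can be done admissibly.
\begin{enumerate}
\item[{\rm(a)}] For a terminal $t$, the weight of every matching can be multiplied by a factor proportional to $e^{h\sigma_t}$.
\item[{\rm(b)}] For every $z\in[0,1]$ there are arbitrarily small $J\ne0$ of either sign such that two terminals $t,t'$ can be joined by a \emph{link}, whose effect is a factor proportional to
$$\exp\big(J(\sigma_t-z)(\sigma_{t'}-z)+h(\sigma_t+\sigma_{t'})\big).$$
Here $\sigma$ refers to the edges present before the link is added.
\end{enumerate}
\end{clm}

\begin{proof}
For (a), change the weight of $t$ to $we^{-h}$.

For (b), add a path $t=v_0,v_1,\dots,v_\ell=t'$, $\ell\ge3$, whose $i$th edge consists of $v_{i-1}$, $v_i$ and $k-2$ private vertices. Give $v_0,\dots,v_\ell$ weight $u$. Give the private vertices weight $w$, except that one in the first edge and one in the last edge get weight $w/\theta$. This is admissible for $\theta$ in a small closed interval centered at $1$.

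Up to a constant factor, the edges of the path act as ordinary graph edges of activity $\lambda w^{-(k-2)}=xw$, or $\theta xw$ at the two ends. A path with $j$ vertices of weight $u$ and edges of activity $xw$ has total weight $(w^{j+1}-(-x)^{j+1})/(w+x)$. Apply this to the inner vertices and sum over the states of the two end edges. The resulting factor is proportional to
$$\phi_1^{\,2-\sigma_t-\sigma_{t'}}-\Big(-\frac xw\Big)^\ell\phi_2^{\,2-\sigma_t-\sigma_{t'}},\qquad
\phi_1=\frac{u+\theta x}w,\quad\phi_2=\frac{u-\theta w}w.$$
This is a positive symmetric $2\times2$ matrix with determinant $-(-x/w)^\ell(\phi_1-\phi_2)^2$. Write it in the required form, with parameters $J_\ell(\theta)$ and $h_\ell(\theta)$. Then $J_\ell$ has sign $(-1)^{\ell+1}$. As $\ell\to\infty$, we have $J_\ell\to0$ and $h_\ell\to-\log\phi_1$, uniformly in $\theta$ and $z$. The last function is strictly monotone in $\theta$ and vanishes at $\theta=1$. So, for small $h_0$ and all large $\ell$, the intermediate value theorem gives $\theta$ with $h_\ell(\theta)=h$. \qed
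\end{proof}

Fix a link with $h=z=0$ and $0<J\le\min\{h_0,\log2\}$. Put
$$\eta=\sqrt{e^J-1}\le1,\qquad\psi(s)=\tfrac12\log\big(1+(e^s-1)^2/\eta^2\big),\qquad L=\sup_{\mathbb R}|\psi''|<\infty.$$

Take a gadget with terminals $1,\dots,m$. At each terminal $t$ attach a new edge with $k-1\ge2$ new terminals, and lower the weight of $t$ to $u$. Let $\alpha_t$ be the indicator of this edge. Since $u+x=w$, the distribution of the old edges is unchanged. Given the old edges, the $\alpha_t$ are independent with means $(x/w)(1-\sigma_t)$. Let $\Lambda(g)=\log\E e^{\langle g,\alpha\rangle}$. By Jensen's inequality,
$$\Lambda(g)-\langle g,\E\alpha\rangle\ge\log\E\,e^{-(x/w)\langle g,\sigma-\E\sigma\rangle}.$$
As $\chi=\infty$, we can choose the gadget so that
\begin{equation}\label{violate}
\Lambda(g)>\langle g,\E\alpha\rangle+\tfrac L2\|g\|_2^2\quad\text{for some }g\in\mathbb R^m.
\end{equation}
Each $\alpha_t$ is now available at two terminals, a first and a second one.

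For even $N$, take $N$ copies of this hypergraph, with vectors $\alpha^1,\dots,\alpha^N$. Choose independent uniform perfect matchings $\pi_1,\dots,\pi_m$ of $\{1,\dots,N\}$. For $ij\in\pi_t$, join the first terminals of $\alpha_t^i$ and $\alpha_t^j$ by the fixed link. Apply Claim~\ref{links}(a) with parameter $h_t$ to the second terminal of each $\alpha^i_t$. The distribution of the vectors $\alpha^i$ is then tilted, with normalizing factor
$$Z_N(h)=\E\exp\Big(\sum_i\langle h,\alpha^i\rangle+J\sum_t\sum_{ij\in\pi_t}\alpha^i_t\alpha^j_t\Big).$$
Here the expectation is over independent copies of $\alpha$, with the $\pi_t$ fixed.

The next proof obtains the second moment from multiplicativity of a norm, an idea of Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV}. Multiplicativity for nonnegative tensors is also known \cite{ZCH}.

\begin{clm}\label{limit}
For every $h\in\mathbb R^m$, the quantity $N^{-1}\log Z_N(h)$ converges in probability to
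\begin{equation}\label{P}
P(h)=\max_{s\in\mathbb R^m}\Big\{\Lambda(h+s)-\sum_t\psi(s_t)\Big\}.
\end{equation}
All maximizers lie in $[0,J]^m$.
\end{clm}

\begin{proof}
For a finite set $\Omega$ and a nonzero $A:\Omega^m\to[0,\infty)$ define
$$\|A\|=\max\sum_{a\in\Omega^m}A(a)\prod_tb_t(a_t),$$
where the $b_t$ range over the nonnegative Euclidean unit vectors in $\mathbb R^\Omega$. Let $Z[A]$ be the sum of $\prod_iA(a^i)$ over all $a^1,\dots,a^N\in\Omega^m$ such that $a^i_t=a^j_t$ whenever $ij\in\pi_t$.

Group the sequences $(a^i)$ by their empirical distribution $\rho$, with marginals $\rho_t$, and write $\mathsf H$ for Shannon entropy. The condition for $\pi_t$ has probability $\exp(-N\mathsf H(\rho_t)/2+O(\log N))$ if all the numbers $N\rho_t(\omega)$ are even, and $0$ otherwise. Every distribution can be approximated by ones with even counts and the same support. Hence
$$\lim\frac1N\log\E Z[A]=\max_\rho\Big\{\mathsf H(\rho)+\E_\rho\log A-\frac12\sum_t\mathsf H(\rho_t)\Big\}=\log\|A\|.$$
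The last step uses $-\frac12\mathsf H(\rho_t)=\max_{b_t}\E_{\rho_t}\log b_t$ and the Gibbs principle.

Next, $Z[A]^2=Z[A\otimes A]$, over the set $\Omega^2$. For nonnegative unit vectors $b_t$ in $\mathbb R^{\Omega\times\Omega}$,
$$\sum_{a,a'}A(a)A(a')\prod_tb_t(a_t,a'_t)\le\|A\|\sum_aA(a)\prod_t\|b_t(a_t,\cdot)\|_2\le\|A\|^2.$$
So $\E Z[A]^2\le e^{o(N)}(\E Z[A])^2$.

Now let $\Omega=\{0,1\}$ and $A(a)=\E\big[e^{\langle h,\alpha\rangle}\prod_{t:a_t=1}\eta\alpha_t\big]$. Expanding the factors $e^{J\alpha^i_t\alpha^j_t}=1+\eta^2\alpha^i_t\alpha^j_t$ shows that $Z_N(h)=Z[A]$. By the Paley--Zygmund inequality, $Z_N\ge\frac12\E Z_N$ with probability $e^{-o(N)}$. Switching two pairs of some $\pi_t$ changes $\log Z_N$ by at most $2J$. By Azuma's inequality (see \cite{wor}), a deviation of $\log Z_N$ from its mean by $\eps N$ has probability exponentially small in $N$. Together with Markov's inequality, this gives $N^{-1}\log Z_N\to\log\|A\|$.

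Finally, take $b_t=(1,y_t)/\sqrt{1+y_t^2}$ and $e^{s_t}=1+\eta y_t$. The sum defining $\|A\|$ becomes
$$\E\Big[e^{\langle h,\alpha\rangle}\prod_t(1+\eta y_t\alpha_t)\Big]\prod_t(1+y_t^2)^{-1/2},$$
which is the exponential of the expression in (\ref{P}). As a function of one $y_t$ it has the form $(C_0+C_1y_t)/\sqrt{1+y_t^2}$, with $C_0>0$ and $0\le C_1\le\eta C_0$. Its only maximum is at $y_t=C_1/C_0\in[0,\eta]$, which corresponds to $s_t\in[0,J]$. Thus $\log\|A\|=P(h)$. \qed
\end{proof}

\begin{clm}\label{kink}
There are $h\in[-J,0]^m$ and $t$ such that the convex function $Q(\xi)=P(h+\xi\mathbf 1_t)-P(h)$ is not differentiable at $0$.
\end{clm}

\begin{proof}
Suppose that (\ref{P}) has a unique maximizer $s(h)$ for every $h\in[-J,0]^m$. Then $s(h)$ is continuous, and Brouwer's theorem gives $h$ with $h=-s(h)$. For $s=s(h)$, stationarity means that $\E\alpha_t=\psi'(s_t)$. Comparing $s$ with $s+g$ gives, for all $g$,
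$$\Lambda(g)\le\sum_t\big(\psi(s_t+g_t)-\psi(s_t)\big)\le\langle g,\E\alpha\rangle+\tfrac L2\|g\|_2^2.$$
This contradicts (\ref{violate}).

So for some $h$ there are two maximizers $s,s'$, with $s_t\ne s'_t$ for some $t$. By convexity and stationarity,
$$Q(\xi)\ge\Lambda(h+s+\xi\mathbf 1_t)-\Lambda(h+s)\ge\xi\psi'(s_t),$$
and likewise for $s'$. In the variable $y$ we have $\psi'=(1+\eta y)y/(\eta(1+y^2))$, which is strictly increasing for $0\le y\le\eta\le1$. Hence $Q$ has two different subgradients at $0$. \qed
\end{proof}

Fix these $h$ and $t$. Write the one-sided derivatives of $Q$ at $0$ as $z\pm\gamma$, where $z\in[0,1]$ and $\gamma>0$. Let $H_N$ be the admissible hypergraph constructed above, and let $\nu_N$ be the distribution of $(\alpha^i_t)_{i\le N}$ in it. Put $\bar\alpha=N^{-1}\sum_i\alpha^i_t$ and
$$Q_N(\xi)=N^{-1}\log\E_{\nu_N}e^{\xi N\bar\alpha}.$$
These functions are convex and 1-Lipschitz. By Claim~\ref{limit}, we can fix the matchings $\pi_1,\dots,\pi_m$ for each $N$ so that $Q_N\to Q$ pointwise.

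Given a small $\eps>0$, choose constants in the following order.
\begin{enumerate}
\item By Chernoff's bound, choose $\zeta>0$ with $\nu_N(|\bar\alpha-z|>\gamma+\eps)\le e^{-\zeta N}$ for all large $N$.
\item By Claim~\ref{links}(b), choose a link with parameters $h_t$, $z$ and interaction $-\beta$, where $0<\beta\le\min\{\eps,\zeta\}$.
\item Choose $0<\xi\le\beta\eps$ such that the one-sided derivatives of $Q$ at $\pm\xi$ are within $\eps/2$ of $z\pm\gamma$.
\item Choose $N$ divisible by $6$ and so large that the bound in 1 holds, $\log(N+1)\le\beta\eps N$, and $|Q_N'(\pm\xi)-(z\pm\gamma)|\le\eps$. The last condition can be met by convexity.
\end{enumerate}

\paragraph{The reduction.}
Let $G$ be a cubic graph with $q$ edges and put $\Delta=2\,\mathrm{maxcut}(G)-q$. Take a copy of $H_N$ for every vertex of $G$. In each copy, order the $N$ second terminals of the variables $\alpha^i_t$ uniformly at random and split them into three consecutive groups of size $N/3$, one for each incident edge. Restore the weight $w$ of these terminals. For each edge of $G$, join the two corresponding groups in order by the links from step 2. These links supply the factors $e^{h_t\alpha^i_t}$ again.

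The result is an admissible hypergraph with $O(q)$ vertices and a fixed finite set of weights. Its total weight is $C^qY$, where $C$ does not depend on $G$ and
$$Y=\E\,e^{-\beta S},\qquad S=\sum_{\text{new links}}(\alpha-z)(\alpha'-z).$$
Here $\alpha,\alpha'$ are the variables at the ends of a link, and the expectation is over independent copies of $\nu_N$.

\begin{clm}\label{cut}
For large $q$, with probability at least $0.9$ over the orders,
$$\frac3{\beta N}\log Y=\gamma^2\Delta+O(\eps q),$$
with an absolute implied constant.
\end{clm}

\begin{proof}
Fix a vector in $[0,1]^N$ for each $v\in V(G)$, with mean $\bar\alpha_v$. Over the random orders, $S$ has expectation
$$\bar S=\frac N3\sum_{vv'\in E(G)}(\bar\alpha_v-z)(\bar\alpha_{v'}-z).$$
There are $2Nq/3$ positions, and a transposition changes $S$ by at most $1$. So Azuma's bound gives
\begin{equation}\label{azuma}
\E_{\rm orders}\,e^{\tau(S-\bar S)}\le e^{\tau^2Nq/3}\qquad(\tau\in\mathbb R).
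\end{equation}

For the upper bound, apply (\ref{azuma}) with $\tau=-\beta$ and sum over the at most $(N+1)^q$ values of $(\bar\alpha_v)$. If $|\bar\alpha_v-z|>\gamma+\eps$, replace $\bar\alpha_v$ by $z$. This changes $\beta\bar S$ by at most $\beta N$, which is paid for by the probability bound $e^{-\zeta N}$. After these replacements, multilinearity gives $-\bar S\le\frac N3(\gamma+\eps)^2\Delta$. Hence
$$\E_{\rm orders}Y\le(N+1)^q\exp\Big(\frac{\beta^2Nq}3+\frac{\beta N}3(\gamma+\eps)^2\Delta\Big),$$
and Markov's inequality gives the upper bound.

For the lower bound, take a maximum cut. Let $\rho$ be the product measure which tilts $\nu_N$ by $e^{\xi N\bar\alpha}$ on one side of the cut and by $e^{-\xi N\bar\alpha}$ on the other. Each factor has density at most $e^{\xi N}$. So the Gibbs principle gives $\log Y\ge-\beta\,\E_\rho S-\xi Nq$. Here $\E_\rho S$ is the value of $S$ at the vectors of marginals, whose means are $Q_N'(\pm\xi)$. For these vectors $\bar S=-\frac N3(\gamma^2\Delta+O(\eps q))$. By (\ref{azuma}), $\E_\rho S\le\bar S+\eps Nq$ with probability tending to $1$ as $q\to\infty$. \qed
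\end{proof}

There is $\eps_0>0$ such that it is NP-hard to approximate $\mathrm{maxcut}(G)$ within $\eps_0q$ on cubic graphs \cite{AK}. The number $\gamma$ was fixed before $\eps$, so we may take $\eps$ much smaller than $\eps_0\gamma^2$. All gadgets, and rational approximations of all constants, are independent of $G$ and can be built into the reduction. By Claim~\ref{cut}, an approximation of $Z$ within $e^{cn}$, for a small enough $c>0$, then gives $\mathrm{NP}\subseteq\mathrm{BPP}$. This implies NP=RP. \qed

\begin{rem}
The proofs only delete vertices and edges, take disjoint copies, and attach hypertrees and long paths. For $k\ge3$ these operations preserve linearity and $k$-partiteness. So Thm.~\ref{main} also holds within the linear and within the $k$-partite $(k,r)$-graphs, with $\chi$ defined in the respective class. This includes the counting of 3D matchings.
\end{rem}

\subsection{Proof of Theorem \ref{explicit}(b)}

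By Thm.~\ref{main}, it suffices to show that (\ref{local}) fails for $(5,3)$-graphs at $\lambda=1$. We compare a random structure with its bipartite double cover.

Consider graphs $G$ with \emph{light} and \emph{heavy} vertices. A light vertex has at most three light and two heavy neighbors. A heavy vertex has at most two light and two heavy neighbors. Let $Z_I(G)$ be the total weight of the independent sets of $G$, where light vertices have activity $\lambda_v=1$ and heavy ones have activity $\lambda_v=2$.

Orient the paths and cycles formed by the heavy vertices, and define a hypergraph $H(G)$ as follows. Create one point for each edge of $G$ that has a light end, and two points $a_v,b_v$ for each heavy vertex $v$.
\begin{itemize}
\item A light vertex gives one hyperedge, formed by the points of its incident edges.
\item A heavy vertex $v$ gives the two hyperedges $C_v\cup\{a_v\}$ and $C_v\cup\{b_v\}$. The 4-set $C_v$ consists of the points of the edges from $v$ to light vertices, together with $a_{v'}$ and $b_{v'}$, where $v'$ is the predecessor of $v$.
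\end{itemize}
Missing points are replaced by new points of degree one. Then $H(G)$ is a $(5,3)$-graph with distinct edges. The two hyperedges of a heavy vertex intersect, and hyperedges of different vertices intersect exactly when these vertices are adjacent. Hence $Z(H(G),1)=Z_I(G)$.

Put $\ell(s)=s\log s$. Ruozzi \cite[Sec.~4]{ruo} proved that if $G$ is bipartite and the numbers $p_v\in[0,1]$ satisfy $p_v+p_{v'}\le1$ on all edges, then
\begin{equation}\label{bethe}
\begin{split}
\log Z_I(G)\ge{}&\sum_v\big(p_v\log\lambda_v-\ell(p_v)+(\deg v-1)\,\ell(1-p_v)\big)\\
&-\sum_{vv'\in E(G)}\ell(1-p_v-p_{v'}).
\end{split}
\end{equation}

Take $N$ light and $N$ heavy vertices, with $N$ even. Give every vertex the maximum permitted number of half-edges of each kind, and pair the half-edges uniformly at random within each of the three kinds of edges. By Stirling's formula, the expected total weight of the independent sets with $pN$ light and $qN$ heavy vertices is $e^{N\Phi(p,q)+O(\log N)}$, where $0\le p,q\le\frac12$ and
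\begin{align*}
\Phi(p,q)={}&q\log2-\ell(p)+4\ell(1-p)-\ell(q)+3\ell(1-q)\\
&-\tfrac32\ell(1-2p)-\ell(1-2q)-2\ell(1-p-q).
\end{align*}
For fixed $L$, the expected number of cycles of length at most $L$, including loops and double edges, is $O(1)$. Delete their vertices. By Markov's inequality we obtain a graph $G$ of girth greater than $L$, with only $O(1)$ vertices missing, such that
\begin{equation}\label{first}
\log Z_I(G)\le N\max\Phi+o(N).
\end{equation}

We now locate the maximum of $\Phi$. Put $s=1-p-q$ and
$$f(p)=\frac{p(1-p)^4}{(1-2p)^3},\qquad g(q)=\frac{q(1-q)^3}{2(1-2q)^2}.$$
Then $\partial_p\Phi=\log(s^2/f(p))$ and $\partial_q\Phi=\log(s^2/g(q))$. Both $f$ and $g$ increase from $0$ to $\infty$ on $(0,\frac12)$. So a maximizer $(p,q)$ is interior and satisfies $f(p)=g(q)=s^2$. Let $s_0=0.538454$. To seven decimal places, $s_0^2=0.2899327$ and
\begin{align*}
f(0.173218)&=0.2899297,&f(0.173220)&=0.2899356,\\
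g(0.288324)&=0.2899309,&g(0.288326)&=0.2899360.
\end{align*}
If $s\le s_0$, then $p+q+s<0.173220+0.288326+0.538454=1$, which is absurd. Hence $s>s_0$, $p>0.173218$ and $q>0.288324$. By monotonicity,
$$A:=\frac1p-\frac4{1-p}<0.93504,\qquad B:=\frac3{1-q}-\frac1q>0.74708,\qquad\frac2s<3.71434.$$

Let $G'=G\times K_2$ be the bipartite double cover of $G$. Apply (\ref{bethe}) with the values $p+4\delta$ and $q+5\delta$ on the light and heavy vertices of one side, and $p-4\delta$ and $q-5\delta$ on the other side. The right side of (\ref{bethe}) equals
$$N\Big(2\Phi(p,q)+\big(25B-16A-\tfrac2s\big)\delta^2+O(\delta^3)\Big)+O(1).$$
Here $25B-16A-2/s>18.677-14.96064-3.71434>0$. Fix a small $\delta$. By (\ref{first}) there is $c_0>0$, independent of $L$, such that for all large $N$
$$\log Z(H(G'),1)\ge2\log Z(H(G),1)+c_0N.$$

Give $G'$ the orientation lifted from $G$. If $L$ is large in terms of $R$, then every type of ball of radius $R$ occurs exactly twice as often in $H(G')$ as in $H(G)$. Both hypergraphs have $O(N)$ vertices. So (\ref{local}) fails for small $\eps$, and (B) holds. \qed

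\section{Summary, Discussion, and Further Research}\label{disc}

Assume that $\mathrm{NP}\ne\mathrm{RP}$. By Thm.~\ref{main}, for each $k\ge3$ there is $r_k\le\infty$ such that the Glauber dynamics gives an FPRAS for $\#M(k,r)$ when $r\le r_k$, while for $r>r_k$ the problem is hard to approximate within an exponential factor. We have
$$r_3\ge5,\qquad2\le r_4\le9,\qquad r_5=2,\qquad r_k=1\quad(k\ge6).$$
The lower bounds and the value of $r_5$ come from Thm.~\ref{explicit}. The case $k\ge6$ was noted in \cite{DKRS}. The bound $r_4\le9$ follows from (ii) for $(3,10)$, by adding a private vertex to every edge. In particular, the question of \cite{DKRS} is now completely answered for $k=5$.

The main remaining problem is to evaluate the thresholds. The first cases we do not decide are $\#M(3,6)$ and $\#M(4,3)$. By Thm.~\ref{main}, an FPRAS in either case would follow from polynomial time algorithms with error $\eps n$ in $\log Z$, for every fixed $\eps>0$. Hardness would follow from any failure of (\ref{local}). We conjecture that $W_k=2\lambda_c(k,2)$, so that (ii) is sharp for even $r$, but we have not been able to prove this.

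We also do not know whether, for fixed $k$ and $r\ge3$, the activities satisfying (A) form an interval, or whether the FPRAS in (A) can always be replaced by an FPTAS.

\end{document}
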